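\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pol}{\mathfrak{pol}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Eu}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
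\newcommand{\red}{\mathrm{red}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\dAff}{\mathrm{dAff}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\MapSt}{\underline{\mathrm{Map}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{Poisson AKSZ construction via the Liouville form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Tomi\'c's AKSZ theorem: an $n$-shifted Poisson structure on a formal prestack $X$ induces an $(n-d)$-shifted Poisson structure on
\[\MapSt(Y,X)\]
whenever $Y$ is $d$-oriented and this mapping prestack is locally of finite presentation. We show that polyvectors form the Lie algebra of symmetries of the Liouville form modulo exact forms, and that such symmetries can be integrated over $Y$. The result is a morphism between the Lie algebras of polyvectors. Lagrangian thickenings, coisotropic structures and integration of derived foliations are not needed.
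\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{Background}
The construction of Alexandrov--Kontsevich--Schwarz--Zaboronsky (\cite{AKSZ}) produces a symplectic form on a space of maps by integrating a symplectic form of the target over the source. Pantev--To\"en--Vaqui\'e--Vezzosi (\cite{PTVV}) carried it over to derived algebraic geometry. The case of shifted Poisson structures (\cite{CPTVV,Pri}) is harder. Duality on the source tells us how to integrate a single polyvector field, but a Poisson structure is a Maurer--Cartan element, so one needs integration to respect the Schouten bracket up to coherent homotopy.

The Poisson AKSZ theorem was proved by Tomi\'c (\cite[Theorem 4.3]{Tom}). Following that paper, call a prestack \emph{formal} if it is locally of finite presentation and has a deformation theory and a perfect cotangent complex. Derived Artin stacks locally of finite presentation are formal. Write $\pol(X,n)$ for the graded Lie algebra of $n$-shifted $m$-vectors, $m\geq 2$, whose Maurer--Cartan elements are the $n$-shifted Poisson structures. We prove the theorem in the following more precise form.

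\begin{thmintro}[\ref{thm:aksz}]\label{thm:A}
Let $X$ be a formal prestack and $Y$ an $\cO$-compact $d$-oriented prestack. Suppose that $M=\MapSt(Y,X)$ is locally of finite presentation. Integration of polyvector fields over $Y$ lifts to a natural morphism of graded Lie algebras
\[\tau:\pol(X,n)\rightarrow\pol(M,n-d).\]
Hence every $n$-shifted Poisson structure $\pi$ on $X$ induces an $(n-d)$-shifted Poisson structure on $M$, which is non-degenerate if $\pi$ is.
\end{thmintro}

\subsection*{Strategy}
Let $A$ be a commutative algebra with dualizable cotangent complex. Its algebra of polyvectors $P_A$ is the algebra of functions on a shifted cotangent bundle, so it carries a Liouville $1$-form $\lambda_A$. We describe the Schouten bracket by a universal property that mentions only the product of $P_A$ and this form.

\begin{thmintro}[\ref{thm:univ}]\label{thm:B}
Morphisms from a graded Lie algebra $\fh$ to the Lie algebra of polyvectors of $A$ are equivalent to actions of $\fh$ on the commutative algebra $P_A$ that fix $\lambda_A$ modulo exact forms.
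\end{thmintro}

The proof comes down to one computation. If $f$ is an $m$-vector with Hamiltonian vector field $H_f$, then
\[\iota_{H_f}\lambda_A=mf,\qquad \Lie_{H_f}\lambda_A=\dd\big((m-1)f\big),\]
and the difference of the two functions on the right is $f$.

To deduce Theorem \ref{thm:A}, let $A$ and $B$ be the algebras of principal parts of $M$ and of $X$. Evaluation and duality give a map of commutative algebras $P_B\rightarrow P_A\otimes\cO_Y$. An action on $P_B$ extends uniquely along this map, and $\lambda_A$ is the integral of $\lambda_B$. So the polyvectors of $X$ act on $P_A$ and fix $\lambda_A$ modulo exact forms, and Theorem \ref{thm:B} gives $\tau$.

Apart from the constructions that enter the definition of shifted Poisson structures and standard higher algebra, the only result we quote is \cite[Lemma 2.2.4]{CPTVV}, recalled in \eqref{eq:nil}.

\subsection*{Relation with other work}
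The proof in \cite{Tom} identifies shifted Poisson structures with shifted Lagrangian thickenings, as conjectured in \cite{Cal} (see also \cite{Spa}), and then applies the Lagrangian AKSZ theorem of \cite{CS}. That identification uses Poisson centers, the comparison of non-degenerate coisotropic structures with Lagrangian structures, formal integration of derived foliations, and descent for thickenings. We neither use nor reprove it. We take from \cite{Tom} the statement and the filtered version of the definitions. The last remark of that paper already anticipates that one could work with foliations instead of thickenings. We compute the bivector of our Poisson structure, but we do not compare its higher coherences with those obtained in \cite{Tom}.

For graded manifolds, it is classical that transgression is a Lie morphism (\cite[Proposition 2.5]{CF}). Theorem \ref{thm:B} adapts Kostant's description of the Poisson algebra as the infinitesimal symmetries of a prequantum bundle (\cite{Kos}); homotopical versions of this idea appear in \cite{FRS,BR}. Our use of the Euler vector field is in the spirit of \cite{Roy,Pri}, Lemma \ref{lm:nd} is the usual non-degeneracy argument for cotangent bundles (\cite{Cal}), and forms are integrated as in \cite{PTVV}.

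A dioperadic approach to the Poisson AKSZ construction goes back to Johnson-Freyd (\cite{JF}). Melani and Pourcelot (\cite{MP}) prove $1$-categorical results in this direction and propose an $\infty$-categorical extension as a route to the theorem. For Betti sources, Francis--Gwilliam--Kaipa (\cite{FGK}) compute the principal parts of the mapping stack by factorization homology, which is close to the first half of Lemma \ref{lm:dual}.

\section{Preliminaries}
We work over a field $k$ of characteristic zero. Categories are $\infty$-categories, affine schemes are derived, and prestacks are accessible functors from connective commutative $k$-algebras to spaces. Koszul signs are left implicit.

\subsection{Graded and filtered objects}\label{sec:base}
Let $\cV$ be the category of $\mathbf{Z}$-graded complexes. We call this grading \emph{external} and denote its shift by $\langle 1\rangle$. All Lie algebras are Lie algebras in $\cV$.

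Filtered complexes are always complete, with the completed tensor product. Their weights are called \emph{internal}, the shift is $(1)$, and $|E|=F^0E$. They are modelled by graded mixed complexes, and in this model $\gr$ forgets the mixed differential. Thus $\gr$ is conservative and symmetric monoidal, and it commutes with limits, colimits and internal Homs of modules. In particular it detects dualizable modules. If $E$ has non-negative internal weights, then $|E(i)|\simeq|E|$ for $i\geq0$.

Let $I$ be a small category and $K$ a presheaf of filtered commutative algebras on $I$. We call the category $\cC$ of externally graded $K$-modules a \defterm{base category}. Its unit functor $\cV\rightarrow\cC$ has the right adjoint $\Gamma(E)=\lim_I|E|$. For $Z\in\CAlg(\cC)$ we write $\dd:Z\rightarrow\bL_Z$ for the universal $K$-linear derivation and $\bT_Z$ for the dual of $\bL_Z$. We write $\Der(Z,Q)\in\cV$ for the derivations into a module $Q$, and $\Der(Z)=\Der(Z,Z)$.

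Strict models are used only in Section \ref{sec:pois}. If $I$ is an ordinary category, $\cC$ is presented by modules over a strict model of $K$ in presheaves of graded mixed complexes, with the injective model structure. In general, there is a localization $I'\rightarrow I$ with $I'$ ordinary (\cite{BK}). Restriction along it is fully faithful, symmetric monoidal and preserves colimits, so we may compute on $I'$.

\subsection{de Rham algebras}
Let $S_0\rightarrow W$ be a map from an affine scheme to a prestack with a cotangent complex. The filtered algebra $\DR(S_0/W)$ is contravariant in this map, and there is a natural equivalence (\cite{CPTVV}, and \cite[Section 2]{CS} for general prestacks)
\begin{equation}\label{eq:gr}
\gr\,\DR(S_0/W)\simeq\Sym_{\cO(S_0)}\big(\bL_{S_0/W}[-1](1)\big).
\end{equation}
The base change formulas for $\DR$ used below are all checked with \eqref{eq:gr}. By \cite[Lemma 2.2.4]{CPTVV}, if $S$ is affine of finite presentation then
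\begin{equation}\label{eq:nil}
\cO(S)\overset{\sim}{\rightarrow}|\DR(S^\red/S)|.
\end{equation}

\subsection{Actions of Lie algebras}
For a Lie algebra $\fh$, let $\cC^\fh$ be the symmetric monoidal category of $\fh$-modules in $\cC$. An \defterm{action} of $\fh$ on $Z\in\CAlg(\cC)$ is a lift of $Z$ to $\CAlg(\cC^\fh)$, and $\Act(\fh;Z)$ is the space of actions. An action on $Z$ makes $\dd:Z\rightarrow\bL_Z$ equivariant, since this map is preserved by symmetric monoidal functors that commute with colimits. We call $V=k[i]\langle j\rangle$ a \defterm{line}.

\begin{lm}\label{lm:act}\leavevmode
\begin{enumerate}
\item The functor $\fh\mapsto\cC^\fh$ sends colimits to limits of symmetric monoidal categories over $\cC$.
\item Let $\fh$ be free on a line $V$, and let $\Lambda=k\oplus V^\vee$ be the trivial square-zero extension. Naturally in $\cC$, the symmetric monoidal category $\cC^\fh$ is that of objects $E\in\cC$ with a $\Lambda$-linear automorphism of $\Lambda\otimes E$ trivialized modulo $V^\vee$. In particular $\Act(\fh;Z)\simeq\Map(V,\Der(Z))$.
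\end{enumerate}
\end{lm}
\begin{proof}
(1) This can be checked on underlying categories. By \cite[4.8.4.1]{HA}, $\cC^\fh$ is the category of $\cV$-linear colimit-preserving functors $\mathrm{RMod}_{U\fh}(\cV)\rightarrow\cC$. The enveloping algebra functor $U$ is a left adjoint. So is the functor sending an algebra to its pointed $\cV$-linear category of right modules (\cite[4.8.5.11]{HA}).

(2) Let $v\in V$ and $\eta\in V^\vee$ be dual generators. The element $1+\eta v$ of $\Lambda\otimes U\fh$ is group-like, so acting by it defines a symmetric monoidal functor from the first category to the second. As $U\fh$ is the tensor algebra on $V$, both underlying categories are the category of objects $E$ with a map $V\otimes E\rightarrow E$, and our functor is the identity of it.
\end{proof}

Free Lie algebras on lines generate all Lie algebras under colimits. So, between functors of $\fh$ that send colimits to limits, \emph{a natural transformation is an equivalence as soon as it is one for $\fh$ free on a line}.

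\subsection{Mapping prestacks}
A prestack is \defterm{locally of finite presentation} if it commutes with filtered colimits of algebras. It has a \defterm{deformation theory} if it preserves limits of Postnikov towers and pullbacks along nilpotent extensions. A prestack $Y$ is \defterm{$\cO$-compact} if, for every affine $S$, pushforward along $p:S\times Y\rightarrow S$ preserves colimits and perfect complexes. The projection formula
\[p_*E\otimes Q\simeq p_*(E\otimes p^*Q)\]
then holds for every $\cO(S)$-module $Q$, since both sides preserve colimits in $Q$. In particular $p_*$ commutes with base change. A \defterm{$d$-orientation} is a map $[Y]:\Gamma(Y,\cO_Y)\rightarrow k[-d]$ for which the pairing $p_*E\otimes p_*(E^\vee)\rightarrow\cO_S[-d]$ is perfect, for all $S$ and all perfect $E$.

\begin{lm}\label{lm:map}
Let $X$ be formal and $Y$ be $\cO$-compact. Then $M=\MapSt(Y,X)$ has a deformation theory and a perfect cotangent complex, with $\bT_M\simeq p_*\ev^*\bT_X$. A $d$-orientation of $Y$ gives $\bL_M\simeq p_*\ev^*\bL_X[d]$.
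\end{lm}
\begin{proof}
We have $M(R)=\lim X(R\otimes C)$, the limit being over $\Spec(C)\rightarrow Y$. Tensoring with $C$ preserves nilpotent extensions and pullbacks along them, and $R\otimes C$ has the same $i$-truncation as $\tau_{\leq i}R\otimes C$. So $M$ has a deformation theory. For $\phi\in M(R)$ and a connective $R$-module $Q$, the fiber of $M(R\oplus Q)\rightarrow M(R)$ at $\phi$ is
\[\Map(\phi^*\bL_X,p^*Q)\simeq\Map\big((p_*\phi^*\bT_X)^\vee,Q\big).\]
The module $p_*\phi^*\bT_X$ is perfect and compatible with base change. The last claim is the definition of an orientation.
\end{proof}

\section{Formal localization}
Let $X$ be a formal prestack. Poisson structures on $X$ are defined using maps $S^\red\rightarrow X$ with $S$ affine. On a mapping prestack we will meet maps $S^\red\times U\rightarrow X$, where the affine scheme $U$ need not be reduced. We therefore enlarge the index category.

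\begin{defn}
A \defterm{nil pair} is a map of affine schemes $S_0\rightarrow S$ such that $\pi_0\cO(S)\rightarrow\pi_0\cO(S_0)$ is surjective and its kernel consists of nilpotent elements. A \defterm{thick point} $s=(S_0\rightarrow S,x)$ of $X$ is a nil pair with a map $x:S_0\rightarrow X$. On the category $\Pt_X$ of thick points we have the presheaves
\[\bD_X(s)=\DR(S_0/S)\longrightarrow\cB_X(s)=\DR(S_0/S\times X).\]
We denote by $\cC_X$ the base category of $(\Pt_X,\bD_X)$, so that $\cB_X\in\CAlg(\cC_X)$.
\end{defn}

To keep index categories small, we bound the size of affine schemes by a sufficiently large regular cardinal.

The thick points with $S_0=S^\red$ form the category $\dAff_{/X_\dR}$. On it, $\bD_X$ and $\cB_X$ are the crystalline structure presheaf and the principal parts of \cite{CPTVV,Tom}. Indeed, the map $S\times_{X_\dR}X\rightarrow S\times X$ has zero cotangent complex, so it does not change the de Rham algebra.

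A presheaf of modules is \emph{Cartesian} if its transition maps become equivalences after extension of scalars.

\begin{lm}\label{lm:cot}
The $\bD_X$-module $\cB_X$ is Cartesian. The $\cB_X$-module $\bL_{\cB_X}$ is Cartesian and dualizable, and naturally in $s$ we have
\[\gr\,\bL_{\cB_X}(s)\simeq\gr\,\cB_X(s)\otimes_{\cO(S_0)}x^*\bL_X(1).\]
\end{lm}
\begin{proof}
By \eqref{eq:gr}, $\gr\,\bD_X(s)\rightarrow\gr\,\cB_X(s)$ is obtained by applying $\Sym$ to the first map of the cofiber sequence
\[\bL_{S_0/S}[-1](1)\rightarrow\bL_{S_0/S\times X}[-1](1)\rightarrow x^*\bL_X(1).\]
This gives the formula. The third term is stable under pullback, so $\cB_X$ is Cartesian, and hence so is $\bL_{\cB_X}$. By the formula each $\bL_{\cB_X}(s)$ is dualizable, and a Cartesian module with dualizable values is dualizable.
\end{proof}

We say that $s$ is of finite presentation if $S_0$ and $S$ are.

\begin{prop}\label{prop:site}
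Let $E$ be a Cartesian $\bD_X$-module with non-negative internal weights. Suppose that each $\gr^iE(s)$ is perfect over $\cO(S_0)$ when $s$ is of finite presentation. Then restriction is an equivalence
\[\lim_{\Pt_X}|E|\overset{\sim}{\rightarrow}\lim_{\dAff_{/X_\dR}}|E|.\]
\end{prop}
\begin{proof}
The inclusion of $\dAff_{/X_\dR}$ has the right adjoint $r(s)=(S^\red\rightarrow S,x|_{S^\red})$. So restriction is the limit over $\Pt_X$ of the maps $|E(s)|\rightarrow|E(rs)|$.

The thick points of finite presentation are cofinal. To see this, let $R\rightarrow R_0$ be the algebra map of a nil pair. Then $R_0$ is built from $R$ by attaching cells of positive dimension, and is the filtered colimit of its finite subcomplexes. A finite subcomplex kills finitely many nilpotent elements of $\pi_0R$, so it is the base change of a nil pair of finite presentation. Thus $R\rightarrow R_0$ is a filtered colimit of nil pairs of finite presentation, which are compact objects of the arrow category. As $X$ commutes with filtered colimits, cofinality follows.

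It remains to show that, for $s$ of finite presentation, the map
\[|E(s)|\rightarrow|E(s)\otimes_{\bD_X(s)}\bD_X(rs)|\]
is an equivalence. The module $E(s)$ is the limit of a tower with layers $\gr^iE(s)(i)$, $i\geq0$, on which $\bD_X(s)$ acts through $\cO(S_0)$. The tensor product commutes with this limit, since in each internal weight the tower is eventually constant. The layers are perfect, so we may replace $E(s)$ by $\cO(S_0)(i)$. Since
\[\cO(S_0)\otimes_{\DR(S_0/S)}\DR(S^\red/S)\simeq\DR(S_0^\red/S_0),\]
the map is then \eqref{eq:nil} for $S_0$.
\end{proof}

\section{Shifted Poisson structures}\label{sec:pois}
\subsection{Polyvectors in the affine case}
Let $\cC$ be a base category, and let $A\in\CAlg(\cC)$ have external weight zero and dualizable cotangent complex. Put
\[\ell=\ell_n=k[n+1](-2)\langle-1\rangle,\qquad P=P_A=\Sym_A(\bT_A\otimes\ell^{-1}).\]
We recall the Schouten bracket (\cite[Section 1.4]{CPTVV}). Take a fibrant and cofibrant model of $A$. Then $P$ is modelled by the fibrant algebra of multiderivations $\underline{\Hom}_A(\Sym_A(\Omega^1_A\otimes\ell),A)$. The Schouten bracket is a strict Lie bracket on $P\otimes\ell$ and a biderivation. It vanishes on $A\otimes\ell$, and $[t,a]=t(a)$ for $t\in\bT_A$ and $a\in A\otimes\ell$. We write $H_f$ for the derivation of $P$ that induces $[f,-]$ on $P\otimes\ell$. The Lie algebra
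\[\fg=\fg(A,n)=\Gamma(P\otimes\ell)\]
acts on $P$ through $H$. Its elements of external weight $m-1$ are the $m$-vectors.

\begin{defn}
The \defterm{Liouville form} $\lambda=\lambda_A\in\Gamma(\bL_P\otimes\ell)$ is the image of the canonical element of $\Gamma(\bT_A\otimes_A\bL_A)$ under
\[\theta_A:\bT_A\otimes_A\bL_A\rightarrow P\otimes_A\bL_A\otimes\ell\rightarrow\bL_P\otimes\ell,\qquad t\otimes\dd a\mapsto t\,\dd a.\]
\end{defn}

Choose a trivial fibration of commutative algebras $q:Z\rightarrow P$ with $Z$ cofibrant. Then $\bL_P$ is modelled by $\Omega^1_Z$, and $\bT_P$ by either of $\underline{\Der}(Z,Z)\simeq\underline{\Der}(Z,P)$. Define
\begin{align*}
\sharp&:\bL_P\otimes\ell\rightarrow\bT_P,& z\,\dd f&\mapsto q(z)\,H_{q(f)}\circ q,\\
\flat&:\bT_P\rightarrow\bL_P\otimes\ell,& v&\mapsto\Lie_v\lambda-\dd\iota_v\lambda.
\end{align*}
Two choices of $Z$ are weakly equivalent over $P$ and give the same maps in $\cC$. Let $\Eu$ be the Euler derivation of $P$, which multiplies $\Sym^m$ by $m$.

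\begin{lm}\label{lm:nd}
The maps $\sharp$ and $\flat$ are equivalences, and $\sharp\lambda\simeq-\Eu$.
\end{lm}
\begin{proof}
Take $Z$ cofibrant as an $A$-algebra. The cotangent sequence of $A\rightarrow P$ and its dual give fiber sequences
\begin{gather*}
P\otimes_A\bL_A\otimes\ell\rightarrow\bL_P\otimes\ell\rightarrow P\otimes_A\bT_A,\\
P\otimes_A\bL_A\otimes\ell\rightarrow\bT_P\rightarrow P\otimes_A\bT_A.
\end{gather*}
In the second one, the left term consists of the $A$-linear derivations, identified with their values on the generators of $P$, and the last map is restriction to $A$.

The derivation $\sharp(\dd a)$ is $A$-linear and sends $t$ to $-t(a)$, while $\sharp(\dd t)$ restricts to $t$ on $A$. So $\sharp$ maps the first sequence to the second, by $-\id$ on the left and $\id$ on the right. Next, we have
\[(\Lie_v-\dd\iota_v)(t\,\dd a)=v(t)\,\dd a-v(a)\,\dd t.\]
Evaluating on the canonical element, we see that $\flat$ maps the second sequence to the first, by $\id$ on the left and $-\id$ on the right. Finally, $\lambda$ and $\Eu$ are the images in the two sequences of the same canonical element of the left term.
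\end{proof}

\subsection{Polyvectors are symmetries of the Liouville form}
Let $N_P$ be the cofiber of $\dd:P\otimes\ell\rightarrow\bL_P\otimes\ell$, and let $\bar\lambda:\mathbf{1}\rightarrow N_P$ be the image of $\lambda$. We denote by
\[\Act(\fh;P,\bar\lambda)\]
the space of actions of $\fh$ on the commutative algebra $P$ together with a lift of $\bar\lambda$ to a morphism of $\cC^\fh$. By Lemma \ref{lm:act}(1), this functor of $\fh$ sends colimits to limits.

Suppose that $\fh$ is free on a line $V$. An action is a map $v:V\rightarrow\Der(P)$, and the induced action on $\bL_P$ is the Lie derivative. A lift of $\bar\lambda$ is a nullhomotopy of $\Lie_v\bar\lambda$, that is, a function $g$ with a homotopy $\Lie_v\lambda\simeq\dd g$. Therefore
\[\Act(\fh;P,\bar\lambda)\simeq\Map(V,\fq),\qquad\fq=\Der(P)\underset{\Gamma(\bL_P\otimes\ell)}{\times}\Gamma(P\otimes\ell).\]
Define a map of complexes
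\[\chi:\fq\rightarrow\Gamma(P\otimes\ell),\qquad\chi(v,g)=\iota_v\lambda-g.\]

\begin{thm}\label{thm:univ}
There is an equivalence, natural in the Lie algebra $\fh$,
\[\Map_{\Lie}(\fh,\fg(A,n))\simeq\Act(\fh;P_A,\bar\lambda_A).\]
For $\fh$ free on a line, its inverse is given by $\chi$.
\end{thm}
\begin{proof}
\emph{Step 1: $\fg$ fixes $\bar\lambda$.} We can choose $q:Z\rightarrow P$ to be $\fg$-equivariant. Indeed, apply the small object argument to the maps $\Sym(U\fg\otimes j)$, for $j$ a generating cofibration; these remain cofibrations when the action is forgotten. Then $\sharp$ is strictly equivariant and $\sharp\circ\dd=H$. By Lemma \ref{lm:nd} we get an equivalence of $\fg$-modules
\[\Gamma(N_P)\simeq\mathrm{cofib}\big(H:\fg\rightarrow\Der(Z,P)\big)\]
that takes $\bar\lambda$ to the class of $-\Eu$.

Let $\tilde\fg=\fg\oplus k\mathsf{e}$ be the semidirect product in which $[\mathsf{e},f]=(m-1)f$ for an $m$-vector $f$. As $[\Eu,H_f]=(m-1)H_f$, sending $\mathsf{e}$ to $\Eu$ extends $H$ to a map of $\fg$-modules $\tilde\fg\rightarrow\Der(Z,P)$. The quotient $\tilde\fg/\fg$ is the trivial module $k$, for which we take the generator $-\mathsf{e}$. On cofibers we obtain a map of $\fg$-modules $k\rightarrow\Gamma(N_P)$ that lifts $\bar\lambda$. This is a point of $\Act(\fg;P,\bar\lambda)$, so it defines a natural transformation
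\[\kappa:\Map_{\Lie}(\fh,\fg)\rightarrow\Act(\fh;P,\bar\lambda).\]
Both sides send colimits to limits, so from now on $\fh$ is free on a line. It suffices to prove that $\chi\kappa\simeq\id$ and that $\chi$ is an equivalence.

\emph{Step 2: $\chi\kappa\simeq\id$.} In $\tilde\fg$ we have $[f,-\mathsf{e}]=(m-1)f$. So $\kappa$ is induced by a map $\fg\rightarrow\fq$ with components $v=H_f$ and $g=(m-1)f$. Antisymmetry of the bracket gives the strict identity $\iota_{H_f}\alpha=-\sharp(\alpha)(f)$ in $P\otimes\ell$, for $\alpha\in\Omega^1_Z\otimes\ell$ and $f\in Z\otimes\ell$. Since $\sharp\lambda\simeq-\Eu$, we get
\[\chi\kappa(f)\simeq\Eu(f)-(m-1)f=f.\]

\emph{Step 3: $\chi$ is an equivalence.} The complex $\fq$ is the fiber of $(v,g)\mapsto\Lie_v\lambda-\dd g$. After the change of variables $h=\iota_v\lambda-g$, it is the fiber of $(v,h)\mapsto\flat(v)+\dd h$, and $\chi$ is the projection to $h$. This projection is an equivalence because $\flat$ is one.
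\end{proof}

\begin{cor}\label{cor:fun}
A $\cV$-linear symmetric monoidal functor $F$ between base categories that preserves colimits and $k(1)$ induces a Lie morphism $\fg(A,n)\rightarrow\fg(FA,n)$, with underlying map $f\mapsto F(f)$.
\end{cor}
\begin{proof}
The functor $F$ preserves $P$, $\lambda$ and actions, and commutes with $\chi$.
\end{proof}

\subsection{Global case}
\begin{defn}
Let $X$ be a formal prestack. We let $\pol(X,n)$ be the part of positive external weight of $\fg(\cB_X,n)$, computed in $\bD_X$-modules on $\dAff_{/X_\dR}$. The space of \defterm{$n$-shifted Poisson structures} on $X$ is
\[\Pois(X,n)=\Map_{\Lie}\big(k[-1]\langle1\rangle,\pol(X,n)\big),\]
where the source has zero bracket.
\end{defn}

This is the definition of \cite[Section 3.2]{Tom}, with external weights lowered by one so that the bracket has weight zero. By Lemma \ref{lm:cot}, the presheaf $E_m\subset P_{\cB_X}\otimes\ell$ of $m$-vectors is Cartesian, and
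\[\gr\,E_m(s)\simeq\gr\,\cB_X(s)\otimes_{\cO(S_0)}x^*\Sym^m(\bT_X[-n-1])[n+1](m-2).\]
For $m\geq2$ the internal weights are non-negative. So $|E_m|$ is also the Tate realization, and for Artin stacks we recover the definition of \cite{CPTVV}, as noted in \cite{Tom}. Moreover, $\bL_{S_0/S\times X}$ is perfect when $s$ is of finite presentation, so Proposition \ref{prop:site} applies to $E_m$. Together with Corollary \ref{cor:fun} for the restriction functor, this gives:

\begin{cor}\label{cor:site}
The Lie algebra $\pol(X,n)$ is equivalent to the part of positive external weight of $\fg(\cB_X,n)$ computed in $\cC_X$. \qed
\end{cor}

Restrict to the thick points with $S_0=S$ and extend scalars along the augmentation $\cB_X(s)\rightarrow\cO(S)$. An $m$-vector $f$ of $\pol(X,n)$ then yields its \defterm{underlying polyvector field}
\[\sigma(f)\in\Gamma\big(X,\Sym^m(\bT_X[-n-1])\big)[n+1].\]
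The underlying bivector field of a Poisson structure $\pi$ defines $\Theta_\pi:\bL_X[n]\rightarrow\bT_X$, and $\pi$ is \defterm{non-degenerate} if this map is an equivalence.

\section{AKSZ construction for shifted Poisson structures}
Let $X$ be formal and let $Y$ be $\cO$-compact and $d$-oriented. Suppose that $M=\MapSt(Y,X)$ is locally of finite presentation. It is then formal by Lemma \ref{lm:map}.

\subsection{Evaluation and integration}
Put $\cC=\cC_M$ and $A=\cB_M$. Let $\cD$ be the base category of the presheaf $(s,U)\mapsto\bD_M(s)\otimes\cO(U)$ on $\Pt_M\times\dAff_{/Y}$. We have an adjunction
\[p^*:\cC\rightleftarrows\cD:p_*,\qquad p^*Q(s,U)=Q(s)\otimes\cO(U),\quad p_*E(s)=\lim_UE(s,U).\]
The natural map $Q\otimes\Gamma(Y,\cO_Y)\rightarrow p_*p^*Q$ is an equivalence, because on $\gr$ it is the projection formula for $Y$. So the orientation defines
\[\textstyle\int:p_*p^*Q\rightarrow Q[-d],\]
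naturally in $Q$. The same holds in $\cC^\fh$, since $p^*$ and $p_*$ of an $\fh$-module are computed on underlying objects.

Let $s=(S_0\rightarrow S,\phi)$ be a thick point of $M$, where $\phi:S_0\times Y\rightarrow X$. For $U\rightarrow Y$ affine, we get a thick point of $X$:
\[\Phi(s,U)=(S_0\times U\rightarrow S\times U,\ \phi|_{S_0\times U}).\]
Put $B=\Phi^*\cB_X$. Apply $\DR(S_0\times U/-)$ to the maps
\[S\times U\times M\xrightarrow{(\id,\ev)}S\times U\times X\rightarrow S\times U.\]
By base change, the two outer terms give $p^*A$ and $\Phi^*\bD_X\simeq p^*\bD_M$. We obtain a symmetric monoidal functor $\Phi^*:\cC_X\rightarrow\cD$ and a morphism
\[e:B\rightarrow p^*A\]
in $\CAlg(\cD)$. Under Lemma \ref{lm:cot}, its differential $\bL_B\rightarrow p^*\bL_A$ is induced on $\gr$ by the differential $\ev^*\bL_X\rightarrow p^*\bL_M$ of the evaluation map.

\begin{lm}\label{lm:dual}
For every $A$-module $Q$, the following two maps induced by the differential of $e$ are equivalences:
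\begin{align*}
\alpha_Q&:\bT_A\otimes_AQ\rightarrow p_*(\bT_B\otimes_Bp^*Q),\\
\beta_Q&:p_*(\bL_B\otimes_Bp^*Q)\rightarrow p_*p^*(\bL_A\otimes_AQ)\overset{\int}{\rightarrow}\bL_A\otimes_AQ[-d].
\end{align*}
\end{lm}
\begin{proof}
Evaluate at $s=(S_0\rightarrow S,\phi)$ and apply $\gr$, which commutes with the limit defining $p_*$. By Lemma \ref{lm:cot} and the projection formula we get, up to a shift of internal weight, the tensor products over $\cO(S_0)$ of $\gr\,Q(s)$ with the maps
\[\bT_M|_{S_0}\rightarrow\Gamma(S_0\times Y,\phi^*\bT_X),\qquad\Gamma(S_0\times Y,\phi^*\bL_X)\rightarrow\bL_M|_{S_0}[-d].\]
These are the equivalences of Lemma \ref{lm:map}.
\end{proof}

Take $Q=\bT_A[d]$. The preimage under $\beta_Q$ of the canonical element of $\Gamma(\bL_A\otimes_A\bT_A)$ is a $B$-linear map
\[u:\bT_B\rightarrow p^*\bT_A[d].\]
We form $P_B$ using $\ell_n$, and $P_A$ using $\ell_{n-d}=\ell_n[-d]$. Then $e$ and $u$ define a morphism of commutative algebras
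\[\eps:P_B\rightarrow p^*P_A.\]
Applying $\eps$ and then integrating gives a map $\int\eps$ from the cofiber sequence
\[p_*(P_B\otimes\ell_n)\rightarrow p_*(\bL_{P_B}\otimes\ell_n)\rightarrow p_*N_{P_B}\]
to the cofiber sequence
\[P_A\otimes\ell_{n-d}\rightarrow\bL_{P_A}\otimes\ell_{n-d}\rightarrow N_{P_A}.\]
Let $\Act(\fh;\eps)$ be the space of actions of $\fh$ on $P_B$ and on $P_A$, together with a lift of $\eps$ to a morphism of $\CAlg(\cD^\fh)$.

\begin{prop}\label{prop:transfer}\leavevmode
\begin{enumerate}
\item There is a canonical homotopy $\int\eps(\lambda_B)\simeq\lambda_A$.
\item The forgetful map $\Act(\fh;\eps)\rightarrow\Act(\fh;P_B)$ is an equivalence for every Lie algebra $\fh$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) View $u$ as a section of $\bL_B\otimes_Bp^*\bT_A[d]$, and let $u'$ be its image in $p^*(\bL_A\otimes_A\bT_A)[d]$. As $\eps(t\,\dd b)=u(t)\,\dd e(b)$, we have $\eps(\lambda_B)=(p^*\theta_A)(u')$. By naturality of integration, $\int\eps(\lambda_B)=\theta_A(\int u')$. By the definition of $u$, $\int u'$ is the canonical element.

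(2) By Lemma \ref{lm:act}(1), we may assume that $\fh$ is free on a line $V$. By Lemma \ref{lm:act}(2), our map is then obtained by applying $\Map(V,-)$ to the projection
\[\Der(P_B)\underset{\Der(P_B,p^*P_A)}{\times}\Der(P_A)\rightarrow\Der(P_B).\]
So it is enough to prove that $v\mapsto p^*v\circ\eps$ is an equivalence $\Der(P_A,Q)\rightarrow\Der(P_B,p^*Q)$ for $Q=P_A$. It is the middle of a map of fiber sequences
\[\begin{array}{ccccc}
\Hom_A(\bT_A\otimes\ell_{n-d}^{-1},Q)&\rightarrow&\Der(P_A,Q)&\rightarrow&\Der(A,Q)\\
\downarrow&&\downarrow&&\downarrow\\
\Hom_B(\bT_B\otimes\ell_n^{-1},p^*Q)&\rightarrow&\Der(P_B,p^*Q)&\rightarrow&\Der(B,p^*Q).
\end{array}\]
The right vertical map is $\Gamma(\alpha_Q)$. With $Q'=Q\otimes\ell_n$, the left one is
\[\Hom_A(\bT_A[d],Q')\rightarrow\Gamma(\bL_B\otimes_Bp^*Q'),\qquad\psi\mapsto p^*\psi\circ u.\]
By naturality of $\beta$ and the definition of $u$, its composite with $\Gamma(\beta_{Q'})$ is the duality equivalence $\Hom_A(\bT_A[d],Q')\simeq\Gamma(\bL_A\otimes_AQ'[-d])$. Both outer maps are thus equivalences by Lemma \ref{lm:dual}.
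\end{proof}

\subsection{The AKSZ construction}
\begin{thm}\label{thm:aksz}
Let $X$ be a formal prestack and $Y$ an $\cO$-compact $d$-oriented prestack, with $M=\MapSt(Y,X)$ locally of finite presentation. There is a natural morphism of graded Lie algebras $\tau:\pol(X,n)\rightarrow\pol(M,n-d)$, and hence a map
\[\tau:\Pois(X,n)\rightarrow\Pois(M,n-d).\]
On underlying polyvector fields, seen as multilinear forms on $\bL_M\simeq p_*\ev^*\bL_X[d]$, it is given by
\begin{equation}\label{eq:formula}
\sigma(\tau f)(\xi_1,\dots,\xi_m)=\int_Y\big(\ev^*\sigma(f)\big)(\xi_1,\dots,\xi_m).
\end{equation}
In particular $\Theta_{\tau\pi}\simeq p_*\ev^*\Theta_\pi$, so $\tau$ preserves non-degeneracy.
\end{thm}
\begin{proof}
Consider a point of $\Act(\fh;P_B,\bar\lambda_B)$. By Proposition \ref{prop:transfer}(2), there is a contractible space of ways to let $\fh$ act on $P_A$ and make $\eps$ equivariant. The map $\int\eps:p_*N_{P_B}\rightarrow N_{P_A}$ is then equivariant. By Proposition \ref{prop:transfer}(1), it sends the given equivariant lift of $\bar\lambda_B$ to an equivariant lift of $\bar\lambda_A$. We have defined a map
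\[\Act(\fh;P_B,\bar\lambda_B)\rightarrow\Act(\fh;P_A,\bar\lambda_A),\]
natural in $\fh$. By Theorem \ref{thm:univ} and the Yoneda lemma, this is a Lie morphism $\fg(B,n)\rightarrow\fg(A,n-d)$. Precompose it with the morphism $\fg(\cB_X,n)\rightarrow\fg(B,n)$ that Corollary \ref{cor:fun} attaches to $\Phi^*$, and keep the positive external weights. By Corollary \ref{cor:site} we obtain $\tau$. It depends on no data other than $X$, $Y$ and the orientation.

To compute its underlying map, let $\fh$ be free on a line. An element $f$ of $\fg(B,n)$ corresponds to a pair $(v_B,g_B)$ with $\chi(v_B,g_B)\simeq f$. Its image $(v_A,g_A)$ satisfies $p^*v_A\circ\eps\simeq\eps\circ v_B$ and $g_A\simeq\int\eps(g_B)$. Hence
\[\textstyle\chi(v_A,g_A)\simeq\iota_{v_A}\int\eps(\lambda_B)-\int\eps(g_B)\simeq\int\eps(\iota_{v_B}\lambda_B-g_B)\simeq\int\eps(f).\]
So the underlying map of $\tau$ is $\int\eps\circ\Phi^*$.

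On $m$-vectors, $\eps$ is $\Sym^m(u)$. By the definition of $u$, its transpose $p^*\bL_A[-d]\rightarrow\bL_B\otimes_Bp^*A$ is adjoint to $\beta_A^{-1}$. Restrict to the thick points with $S_0=S$ and extend scalars along the augmentations. This transpose then becomes the counit $p^*p_*\ev^*\bL_X\rightarrow\ev^*\bL_X$, which gives \eqref{eq:formula}. The case $m=2$ is the formula for $\Theta_{\tau\pi}$.
\end{proof}

\end{document}
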